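\documentclass[oneside]{amsart}

\usepackage[UKenglish]{babel}
\usepackage{amsmath,mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\av}{\langle}{\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ed}{E_{\mathrm{drop}}}

\title{Sharp convergence criteria for the area-constrained elastic flow}
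\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Abstract}
We decide which closed plane curves converge under the area-constrained elastic flow, up to the energy of the two-lobed elastica. In this range, a curve of winding number one converges exponentially to a circle if it is shorter than that elastica, and its length diverges if it is longer. No simplicity assumption is needed, and the energy bound is optimal for both conclusions. This improves the convergence theorem of Hauser, Scharrer and West and confirms their conjecture on the energy profile curve. We find the corresponding threshold for every positive winding number and every rotational symmetry. We then remove the energy bound: for winding numbers one to four, every curve with a convergent flow is a limit of curves flowing to a circle, while for all other winding numbers the length diverges for an open and dense set of initial data.

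\tableofcontents

\section{Introduction}
In Bernoulli's model, the energy stored in a thin elastic wire is its total squared curvature. If a closed wire relaxes along the gradient of this energy while the enclosed area is held fixed, it may come to rest, or it may cross itself and grow without bound. In this article, we study the border between these two regimes.

We identify $\mathbb{R}^2$ with $\mathbb{C}$. For an immersed curve $\gamma:\mathbb{S}^1\to\mathbb{C}$, primes denote derivatives with respect to the arc length $s$, and $\tau=\gamma'=e^{i\theta}$, $\nu=i\tau$, $\kappa=\theta'$ are the tangent, normal and curvature. Energy, length, algebraic area and winding number are
\begin{equation*}
\cE(\gamma)=\int\kappa^2ds,\quad \cL(\gamma)=\int ds,\quad \cA(\gamma)=-\frac12\int\gamma\cdot\nu\,ds,\quad n_\gamma=\frac1{2\pi}\int\kappa\,ds.
\end{equation*}
We write $\av{f}$ for the mean value of a periodic function of $s$. The \emph{area-constrained elastic flow} is
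\begin{equation}\label{eq:flow}
\partial_t\gamma=-V\nu,\qquad V\coloneqq2\kappa''+\kappa^3-\av{\kappa^3},\qquad\gamma(0)=\gamma_0.
\end{equation}
It preserves $\cA$ and $n_\gamma$, and it satisfies
\begin{equation}\label{eq:identity}
\partial_t\cE(\gamma)=-\int V^2ds,\qquad\partial_t\cL(\gamma)=\int\kappa V\,ds.
\end{equation}
Its stationary points are called \emph{area-constrained elasticae}. By scaling and reflection, any nonzero area can be normalized to $\pi$. We therefore work in the set $\cX_n$ of smooth immersed closed curves with area $\pi$ and winding number $n$, equipped with the $C^\infty$-topology. Two curves are \emph{congruent} if they differ by a rigid motion and an orientation preserving reparametrization.

Elastic flows with fixed or penalized length were shown to exist globally and to subconverge by \textsc{Dziuk--Kuwert--Sch\"atzle} \cite{DKS}, and \textsc{Okabe} \cite{Okabe} treated inextensible curves of fixed area. If only the area is fixed, nothing controls the length. For the static problem, \textsc{Bucur--Henrot} \cite{BH} and \textsc{Ferone--Kawohl--Nitsch} \cite{FKN} overcame this difficulty and proved that the circle has the least energy among simple curves. The proof in \cite{BH} rests on the \emph{optimal drop} $\gamma_a^*$, which minimizes $\cE$ among simple loops of area $a$ that turn by the angle $\pi$ and close up in a cusp.

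The flow \eqref{eq:flow} was studied by \textsc{Hauser--Scharrer--West} \cite{HSW}. They proved global existence for all smooth immersed initial curves. Their main convergence result \cite[Theorem~1.2]{HSW} states that if $\gamma_0\in\cX_1$ is simple and
\begin{equation}\label{eq:HSW}
\cE(\gamma_0)<\Ed\coloneqq2\cE(\gamma^*_{\pi/2})\approx12.45,
\end{equation}
then the solution stays simple and, after reparametrization and time-dependent translation, converges to some area-constrained elastica. They asked whether these assumptions can be weakened, in particular whether simplicity can be omitted.

Let $\tilde\gamma(t)$ be the constant speed reparametrization of $\gamma(t)$ with $\tilde\gamma(t,0)=\gamma(t,0)$. We say that the flow \emph{converges} if $\tilde\gamma(t)$ converges smoothly as $t\to\infty$, without any translation, and that it \emph{diverges} if $\cL(\gamma(t))\to\infty$. Let $\gamma_2\in\cX_1$ be the area-constrained elastica whose curvature has two periods. It is a peanut-shaped curve with $\cE(\gamma_2)\approx12.81$ and $\cL(\gamma_2)\approx10.54$. Up to its energy, the initial length alone decides what happens.

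\begin{theorem}\label{thm:main}
Let $\gamma_0\in\cX_1$ satisfy $\cE(\gamma_0)\le\cE(\gamma_2)$.
\begin{enumerate}
\item If $\cL(\gamma_0)<\cL(\gamma_2)$, then $\gamma(t)$ is simple for all $t\ge0$, and the flow converges exponentially to a unit circle.
\item If $\cL(\gamma_0)=\cL(\gamma_2)$, then $\gamma_0$ is congruent to $\gamma_2$.
\item If $\cL(\gamma_0)>\cL(\gamma_2)$, then the flow diverges.
\end{enumerate}
The energy bound is optimal in both \textup{(1)} and \textup{(3)}: every neighbourhood of $\gamma_2$ in $\cX_1$ contains simple curves shorter than $\gamma_2$ whose flow diverges, and simple curves longer than $\gamma_2$ whose flow converges to a circle.
\end{theorem}

The next result shows that case (1) contains the convergence theorem of \cite{HSW}. It also shows that the constant in \eqref{eq:HSW} cannot be raised unless some further information, such as the length, is taken into account.

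\begin{theorem}\label{thm:drop}
We have $\Ed<\cE(\gamma_2)$, and every simple $\gamma_0\in\cX_1$ with $\cE(\gamma_0)\le\Ed$ falls under Theorem~\ref{thm:main}\,\textup{(1)}. For every $\varepsilon>0$ there is a simple $\gamma_0\in\cX_1$ with $\cE(\gamma_0)<\Ed+\varepsilon$ whose flow diverges and has self-intersections at all sufficiently large times.
\end{theorem}

The link between length and energy is the \emph{energy profile curve} of \cite{HSW},
\begin{equation*}
E(\ell)\coloneqq\inf\{\cE(\gamma)\mid\gamma\in W^{2,2}\text{ immersed},\ n_\gamma=1,\ \cA(\gamma)=\pi,\ \cL(\gamma)=\ell\},\qquad\ell\ge2\pi.
\end{equation*}
In \cite[Corollaries~1.3 and~1.4]{HSW}, an unidentified maximum of $E$ serves as a barrier for the length, in the spirit of the potential wells of \textsc{Payne--Sattinger} \cite{PS}. It is conjectured in \cite{HSW} that this maximum is attained by $\gamma_2$, that $E$ is differentiable there, and that no area-constrained elastica besides the circle and $\gamma_2$ lies on the profile. All of this is true.

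\begin{theorem}\label{thm:profile}
The function $E$ is smooth on $(2\pi,\infty)$, strictly increasing on $[2\pi,\cL(\gamma_2)]$ and strictly decreasing on $[\cL(\gamma_2),\infty)$, with maximum $\cE(\gamma_2)$. The circle and $\gamma_2$ are the only area-constrained elasticae $\gamma\in\cX_1$ with $\cE(\gamma)=E(\cL(\gamma))$.
\end{theorem}

Theorem~\ref{thm:main} is the first member of a family of thresholds. For $n\ge1$, the area-constrained elasticae in $\cX_n$ are the $n$-fold circle and, for each integer $m>\sqrt{3/2}\,n$, one curve $\gamma_{n,m}$ whose curvature has $m$ periods (Lemma~\ref{lem:classification}). Thus $\gamma_2=\gamma_{1,2}$. We call a curve \emph{$k$-symmetric} if $\kappa(s+\cL/k)=\kappa(s)$ for all $s$. With the centroid as origin, this means $\gamma(s+\cL/k)=e^{2\pi in/k}\gamma(s)$. Every curve is $1$-symmetric.

\begin{theorem}\label{thm:general}
Let $n,k\ge1$, and let $m$ be the least multiple of $k$ greater than $n$. Let $\Gamma\in\cX_n$ be $\gamma_{n,m}$ if $2m^2>3n^2$, and the $n$-fold circle otherwise. Suppose $\gamma_0\in\cX_n$ is $k$-symmetric with $\cE(\gamma_0)\le\cE(\Gamma)$.
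\begin{enumerate}
\item If $\cL(\gamma_0)<\cL(\Gamma)$, then the flow converges exponentially to an $n$-fold circle.
\item If $\cL(\gamma_0)=\cL(\Gamma)$, then $\gamma_0$ is congruent to $\Gamma$.
\item If $\cL(\gamma_0)>\cL(\Gamma)$, then the flow diverges.
\end{enumerate}
If $\Gamma$ is not a circle, every neighbourhood of $\Gamma$ in $\cX_n$ contains $k$-symmetric curves shorter than $\Gamma$ whose flow diverges, and $k$-symmetric curves longer than $\Gamma$ whose flow converges to a circle.
\end{theorem}

We call $\Gamma$ the \emph{threshold curve} for $(n,k)$. For $k=1$ it differs from the circle precisely when $n\le4$. For fixed $n$ its energy grows like $k^2$. By following the flow through these higher thresholds, we obtain a statement that involves neither symmetry nor an energy bound.

\begin{theorem}\label{thm:generic}
Let $\cC_n\subset\cX_n$ be the set of initial curves whose flow converges, and let $\cB_n\subset\cC_n$ consist of those whose limit is a circle. Outside $\cC_n$ the flow diverges.
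\begin{enumerate}
\item If $1\le n\le4$, then $\cB_n$ is open and $\cB_n\subset\cC_n\subset\overline{\cB_n}$. Hence, outside the closed nowhere dense set $\partial\cB_n$, the flow either converges exponentially to an $n$-fold circle or diverges.
\item If $n\ge5$, then $\cC_n$ is nowhere dense. If $n\le0$, it is empty.
\end{enumerate}
\end{theorem}

The static input to these results is that $\Gamma$ minimizes the energy at its own length and area. The problem with both constraints has a long history. \textsc{Watanabe} \cite{Watanabe} analyzed it near the circle. \textsc{Murai--Matsumoto--Yotsutani} \cite{MMY} represented all critical points by elliptic functions, and \textsc{Murai} \cite{Murai} reported on the global structure of the solution set. We do not use these works. Instead, we prove what is needed directly, by a continuation argument and a reflection of arcs. Related reflection and cut-and-paste arguments appear in \cite{BHT,BH,MY}.

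Our results do not describe the shape of divergent solutions. In particular, they leave open the growth rate $t^{1/4}$ and the convergence of the blowdown suggested by the simulations in \cite{HSW}.

In Section~\ref{sec:elasticae}, we list the area-constrained elasticae. Section~\ref{sec:profile} determines the energy profile curves and proves Theorem~\ref{thm:profile}. Section~\ref{sec:convergence} turns to the flow and proves Theorems~\ref{thm:general}, \ref{thm:main} and~\ref{thm:drop}. Theorem~\ref{thm:generic} is proved in Section~\ref{sec:generic}. The decimal values above are for orientation only. The one numerical estimate for $\gamma_2$ that we use is verified in Appendix~\ref{sec:appendix}.

\section{Area-constrained elasticae}\label{sec:elasticae}
The $L^2(ds)$-gradients of $\cE$, $\cL$ and $\cA$ are $(2\kappa''+\kappa^3)\nu$, $-\kappa\nu$ and $-\nu$. Hence the equation $\nabla\cE=\mu\nabla\cL+\lambda\nabla\cA$ reads
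\begin{equation}\label{eq:EL}
2\kappa''+\kappa^3+\mu\kappa+\lambda=0,
\end{equation}
and area-constrained elasticae correspond to $\mu=0$. There is the first integral
\begin{equation}\label{eq:first}
4\kappa'^2+\kappa^4+2\mu\kappa^2+4\lambda\kappa=h\in\mathbb{R}.
\end{equation}
A nonconstant periodic solution is analytic, is even about each of its critical points, and has exactly two critical points per minimal period $T$. A closed curve solving \eqref{eq:EL} has \emph{$m$ periods} if its length is $mT$. The first formula below is well known, see \cite{ACCG} and \cite[Theorem~2.5]{BH}.

\begin{lemma}\label{lem:basic}
Let $\kappa$ be a $T$-periodic solution of \eqref{eq:EL}, and let $\gamma$ be a unit speed curve with curvature $\kappa$.
\begin{enumerate}
\item If $\lambda\ne0$, then after a translation $\gamma=-\lambda^{-1}\bigl(2\kappa'-i(\kappa^2+\mu)\bigr)e^{i\theta}$. In particular, $\gamma(s+T)=e^{iT\av{\kappa}}\gamma(s)$.
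\item If $\gamma$ is closed, then $\cE(\gamma)+\mu\cL(\gamma)+2\lambda\cA(\gamma)=0$.
\item If $\lambda=0$, $\av{\kappa}\ne0$ and $\kappa$ is nonconstant, then $\mu+\av{\kappa^2}<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:EL}, the vector $(2\kappa'-i(\kappa^2+\mu))e^{i\theta}+\lambda\gamma$ is constant, which gives (1). Integrating its scalar product with $\nu$ gives (2). If $\lambda=0$, then $\kappa$ is odd about any of its zeros. In (3) it therefore has no zeros, and dividing \eqref{eq:EL} by $\kappa$ yields $\mu+\av{\kappa^2}=-2\av{\kappa'^2/\kappa^2}<0$.
\end{proof}

The following classification is contained in \cite[Section~5.2]{HSW} for $n=1$, and in the work of \textsc{Andrews} \cite{Andrews} for locally convex curves. One computation covers all cases.

\begin{lemma}\label{lem:classification}
For $n\le0$ there is no area-constrained elastica in $\cX_n$. For $n\ge1$ the area-constrained elasticae in $\cX_n$ are, up to congruence, the $n$-fold circle and exactly one curve $\gamma_{n,m}$ with $m$ periods for each integer $m>\sqrt{3/2}\,n$. As $m\to\infty$, the quotient $\cE(\gamma_{n,m})/m^2$ has a positive finite limit.
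\end{lemma}

\begin{proof}
The statements about circles are clear. A nonconstant solution of \eqref{eq:EL} with $\mu=0$ oscillates between the two real roots of $X^4+4\lambda X-h$, which we write as $D(\sigma\pm1)$ with $D>0$. Since the cubic and quadratic coefficients vanish,
\begin{equation*}
X^4+4\lambda X-h=\bigl((X-\sigma D)^2-D^2\bigr)\bigl(X^2+2\sigma DX+(1+3\sigma^2)D^2\bigr),
\end{equation*}
and so $\lambda=-D^3\sigma(1+\sigma^2)$. Every pair $(D,\sigma)$ occurs and determines $\kappa$ up to a shift. By Lemma~\ref{lem:basic}\,(2), a closed solution has positive area if and only if $\sigma>0$.

Substitute $\kappa=D(\sigma+\xi)$ with $\xi=\cos\varphi$, and put $q=\xi^2+4\sigma\xi+1+6\sigma^2$. Then \eqref{eq:first} becomes $2\varphi'=D\sqrt q$, whence
\begin{equation}\label{eq:moments}
\int_0^T\kappa^jds=4\pi D^{j-1}M_j(\sigma),\qquad M_j(\sigma)\coloneqq\frac1{2\pi}\int_0^{2\pi}\frac{(\sigma+\xi)^j}{\sqrt q}\,d\varphi.
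\end{equation}
By Lemma~\ref{lem:basic}\,(1), the curve closes after $m$ periods with winding number $n$ if and only if $2M_1(\sigma)=n/m$. For $\sigma\ge0$ we have
\begin{equation*}
\frac{dM_1}{d\sigma}=\frac1{2\pi}\int_0^{2\pi}\frac{1-\xi^2-4\sigma\xi}{q^{3/2}}\,d\varphi>0,
\end{equation*}
because $q(\xi)\ge q(-\xi)$ for $\xi\ge0$. Moreover, $M_1(0)=0$ and $2M_1(\sigma)\to\sqrt{2/3}$ as $\sigma\to\infty$. Thus a solution $\sigma>0$ exists if and only if $0<n/m<\sqrt{2/3}$, and it is unique. The condition $\cA=\pi$ fixes $D$ through
\begin{equation*}
4\pi mDM_2(\sigma)=\cE=-2\pi\lambda=2\pi D^3\sigma(1+\sigma^2).
\end{equation*}
As $m\to\infty$, the product $m\sigma$ has a positive finite limit. Hence so do $D/m$ and $\cE/m^2$.
\end{proof}

\section{Energy profile curves}\label{sec:profile}

\subsection{Critical points}
We first normalize the period rather than the area. For $\omega>0$, let $\Sigma_\omega$ be the set of solutions $(\kappa,\mu,\lambda)$ of \eqref{eq:EL} such that $\kappa$ is even and $2\pi$-periodic, and
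\begin{equation*}
\kappa'<0\text{ on }(0,\pi),\qquad\av{\kappa}=\omega,\qquad\lambda<0,\qquad\mu+\av{\kappa^2}>0.
\end{equation*}
On $\Sigma_\omega$ we use the abbreviations
\begin{equation*}
y\coloneqq\av{\kappa^2},\qquad g\coloneqq\mu+y>0,\qquad p\coloneqq-g/\lambda>0.
\end{equation*}
Equation \eqref{eq:EL} also describes periodic waves of the modified KdV equation. The next lemma is akin to the Jacobian computations of \textsc{Bronski--Johnson--Kapitula} \cite{BJK} for such waves.

\begin{lemma}\label{lem:local}
Near each of its points, $\Sigma_\omega$ is a smooth arc parametrized by $y$. Along it, $dp/dy=2/\lambda<0$, and $d\mu/dy<0$ wherever $\mu=0$.
\end{lemma}

\begin{proof}
Let $\cH=2\partial_s^2+3\kappa^2+\mu$, so that $\cH\kappa'=0$, and let $\Psi(s)=\int_0^s(\kappa^2-y)$, which is periodic. From \eqref{eq:EL} and \eqref{eq:first} we compute
\begin{align*}
\cH\kappa&=2\kappa^3-\lambda,\\
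\cH\kappa^2&=h-3\mu\kappa^2-6\lambda\kappa,\\
\cH\kappa^3&=-3\kappa^5-8\mu\kappa^3-15\lambda\kappa^2+3h\kappa,\\
\cH(\kappa'\Psi)&=-3\kappa^5+(2y-4\mu)\kappa^3-6\lambda\kappa^2+(2\mu y+h)\kappa+2\lambda y.
\end{align*}
Averaging \eqref{eq:EL} gives $\av{\kappa^3}+\mu\omega=-\lambda$, and $\av{\cH\kappa^2}=\av{\kappa^2\cH1}$ gives $h=3\av{\kappa^4}+4\mu y+6\lambda\omega$. For
\begin{equation*}
\phi_1\coloneqq\kappa'\Psi-\kappa^3-(y+2\mu)\kappa-3\lambda,\qquad\phi_2\coloneqq\kappa^2+\mu
\end{equation*}
we obtain, integrating the terms with $\Psi$ by parts,
\begin{align*}
\cH\phi_1&=2(\mu y-h)\kappa+\lambda(3y-\mu),&\av{\phi_1}&=-\lambda,&\av{\kappa\phi_1}&=-\tfrac12(h+y^2),\\
\cH\phi_2&=-6\lambda\kappa+h+\mu^2,&\av{\phi_2}&=g,&\av{\kappa\phi_2}&=-\lambda.
\end{align*}
Hence $\phi\coloneqq g\phi_1+\lambda\phi_2$ has mean zero and $\av{\kappa\phi}=-\Delta/2$, where by \eqref{eq:first}
\begin{equation*}
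\Delta\coloneqq g(h+y^2)+2\lambda^2=g\bigl(4\kappa'^2+(\kappa^2-y)^2\bigr)+2(g\kappa+\lambda)^2>0.
\end{equation*}

Now linearize \eqref{eq:EL} together with the conditions $\av{\kappa}=\omega$ and $\av{\kappa^2}=y$, in the class of even $2\pi$-periodic functions:
\begin{equation}\label{eq:linearODE}
\cH\psi+\dot\mu\kappa+\dot\lambda=0,\qquad\av{\psi}=0,\qquad2\av{\kappa\psi}=\dot y.
\end{equation}
Testing with $\phi$ and with $\phi_2$ gives
\begin{equation}\label{eq:dots}
\Delta\dot\mu=\bigl(2g(\mu y-h)-6\lambda^2\bigr)\dot y,\qquad g\dot\lambda=\lambda(\dot\mu+3\dot y).
\end{equation}
Suppose $\dot y=0$. Then $\dot\mu=\dot\lambda=0$ and $\cH\psi=0$. If $\psi\ne0$, then $\psi$ is independent of the odd solution $\kappa'$. By Sturm's separation theorem, it has exactly one zero $s_0$ in $(0,\pi)$, where it changes sign. Then $\av{(\kappa-\kappa(s_0))\psi}\ne0$, contradicting \eqref{eq:linearODE}. Thus the left-hand sides of \eqref{eq:linearODE} define an injective operator $C^2\times\mathbb{R}^2\to C^0\times\mathbb{R}^2$ on even functions. It is Fredholm of index zero, hence invertible. The inequalities defining $\Sigma_\omega$ are open conditions, since $\kappa''$ does not vanish at $0$ and $\pi$. The first claim now follows from the Implicit Function Theorem.

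With $\dot y=1$, the second equation in \eqref{eq:dots} gives $\dot p=(g\dot\lambda-\lambda(1+\dot\mu))/\lambda^2=2/\lambda$. At $\mu=0$ the first one reads $\Delta\dot\mu=-2(hy+3\lambda^2)$, which is negative if $h\ge0$. If $h<0$, then $\kappa$ has no zeros by \eqref{eq:first}, so $\kappa>0$ and $y<\av{\kappa^3}^{2/3}=\abs{\lambda}^{2/3}$. Moreover, $h\ge\min_X(X^4+4\lambda X)=-3\abs{\lambda}^{4/3}$. Again $hy+3\lambda^2>0$.
\end{proof}

\begin{lemma}\label{lem:global}
If $\Sigma_\omega\ne\emptyset$, then $\omega<1$, and $y$ maps $\Sigma_\omega$ bijectively onto an open interval with left endpoint $\omega^2$. As $y\searrow\omega^2$, we have $\kappa\to\omega$ smoothly, $\mu\to2-3\omega^2$ and $p\to1/\omega$.
\end{lemma}

\begin{proof}
Start at any point of $\Sigma_\omega$ and follow the arc from Lemma~\ref{lem:local} in the direction of decreasing $y$, on a maximal interval $(y_-,y_0]$. Since $p$ increases in this direction, $\abs{\lambda}\le cg$ for a constant $c$. Testing $\cH\kappa'=0$ with $\sin s$ on $(0,\pi)$ shows
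\begin{equation}\label{eq:sturm}
\min(3\kappa^2+\mu)\le2\le\max(3\kappa^2+\mu).
\end{equation}
Hence $-y<\mu\le2$, so $\mu$, $g$ and $\lambda$ are bounded. Testing \eqref{eq:EL} with $\kappa$ and using the bound on $y$ gives
\begin{equation}\label{eq:H1}
2\av{\kappa'^2}=\av{\kappa^4}+\mu y+\lambda\omega\le c\bigl(1+\norm{\kappa}_{L^\infty}^2\bigr)\le c\bigl(1+\av{\kappa'^2}^{1/2}\bigr).
\end{equation}
By \eqref{eq:EL}, all derivatives of $\kappa$ are therefore bounded along the arc.

Consider a limit point as $y\searrow y_-$, and suppose its $\kappa$ is nonconstant. Then $\kappa'<0$ on $(0,\pi)$, because $\kappa'\le0$ there and $\kappa'$ has no double zeros. Since $g\ge0$, Lemma~\ref{lem:basic}\,(3) gives $\lambda<0$, and then $\abs{\lambda}\le cg$ gives $g>0$. So the limit point lies in $\Sigma_\omega$, and Lemma~\ref{lem:local} contradicts maximality. Consequently, $\kappa\to\omega$ and $y_-=\omega^2$. By \eqref{eq:sturm}, $\mu\to2-3\omega^2$, so that $g\to2(1-\omega^2)$ and $\omega\le1$.

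If $\omega=1$, the associated curves close after one period by Lemma~\ref{lem:basic}\,(1). For $y$ near $1$ they are strictly convex and have only two vertices, contradicting the Four Vertex Theorem. Hence $\omega<1$. From $\lambda=-\av{\kappa^3}-\mu\omega\to-2\omega(1-\omega^2)$ we get $p\to1/\omega$.

It remains to show that there is only one such arc. The even function $v=\kappa-\omega$ has mean zero and solves
\begin{equation*}
2v''+(3\omega^2+\mu)v+3\omega v^2+v^3-\av{3\omega v^2+v^3}=0.
\end{equation*}
At $(v,\mu)=(0,2-3\omega^2)$ the kernel of the linearization in $v$ is spanned by $\cos s$. By the theorem on bifurcation from a simple eigenvalue \cite{CR}, the nonzero solutions nearby lie on a single smooth curve $v=\delta\cos s+O(\delta^2)$, $\mu=\mu(\delta)$. The condition $\kappa'<0$ selects $\delta>0$, and $y=\omega^2+\delta^2/2+O(\delta^3)$ is strictly increasing for small $\delta>0$. Thus any two arcs agree for $y$ near $\omega^2$. By Lemma~\ref{lem:local}, they agree wherever both are defined.
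\end{proof}

Let $m>n\ge1$. By Lemma~\ref{lem:basic}, each point of $\Sigma_{n/m}$ gives a closed curve with $m$ periods, winding number $n$, length $2\pi m$ and area $\pi mp$. After rescaling to area $\pi$, its length and energy are
\begin{equation}\label{eq:rescaled}
\ell=2\pi\sqrt{m/p},\qquad\cE=2\pi m^{3/2}y\sqrt p.
\end{equation}
We have $d\ell/dy>0$, and as $y\searrow n^2/m^2$ the curve tends to the $n$-fold circle, whose length is $\ell_n\coloneqq2\pi\sqrt n$. So for each $\ell>\ell_n$ there is at most one such curve up to congruence. We denote it by $\gamma_{n,m}^\ell$ and its energy by $E_{n,m}(\ell)$.

\subsection{Minimizers}

\begin{proposition}\label{prop:minimizer}
Let $n,k\ge1$, let $m$ be the least multiple of $k$ greater than $n$, and let $\ell>\ell_n$. Then $\gamma_{n,m}^\ell$ exists. Up to congruence, it is the unique minimizer of $\cE$ among $k$-symmetric immersed $W^{2,2}$-curves with winding number $n$, length $\ell$ and area $\pi$.
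\end{proposition}

\begin{proof}
We relax the area constraint to $\cA\le\pi$. The resulting class is nonempty. Indeed, traverse a circle $j\ge1$ times clockwise, where $k$ divides $n+j$, and insert $n+j$ equal small counter-clockwise circles at equal distances. This curve has negative area and can be scaled to length $\ell$. A minimizer $\gamma$ exists by the direct method, because for constant speed curves all constraints pass to weak $W^{2,2}$-limits. It suffices to show that every such minimizer is $\gamma_{n,m}^\ell$.

The $n$-fold circle of length $\ell$ has area greater than $\pi$. So $\kappa$ is nonconstant, and $\nabla\cL$, $\nabla\cA$ are linearly independent. We apply the multiplier rule in the space of curves with $\gamma(x+2\pi/k)=e^{2\pi in/k}\gamma(x)$, and average general variations over this cyclic symmetry. It follows that $\gamma$ solves \eqref{eq:EL} weakly, with $\lambda\le0$, and with $\lambda=0$ if $\cA(\gamma)<\pi$. The usual bootstrap, see \cite[Theorem~5.3]{HSW}, shows that $\gamma$ is smooth. Parts (2) and (3) of Lemma~\ref{lem:basic} exclude $\lambda=0$. Hence $\lambda<0$, $\cA(\gamma)=\pi$ and $\mu+\av{\kappa^2}>0$.

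The number of periods of $\gamma$ is a multiple $rk$ of $k$. After scaling and shifting, $\kappa$ belongs to $\Sigma_\omega$ with $\omega=n/(rk)$. By Lemma~\ref{lem:global}, $rk>n$ and $\gamma=\gamma_{n,rk}^\ell$. We are left to prove $rk\le n+k$.

Fix $s_0$ with $\kappa'(s_0)<0$. For $d>0$ define
\begin{equation*}
\bar\theta\coloneqq\tfrac12\bigl(\theta(s_0+d)+\theta(s_0-d)\bigr),\qquad G(d)\coloneqq\operatorname{Im}\bigl[(\gamma(s_0+d)-\gamma(s_0-d))e^{-i\bar\theta}\bigr].
\end{equation*}
We claim that $G(d)\ne0$ for $0<d<\ell/(2k)$. Otherwise, there is a reflection $\rho$ across a line perpendicular to $e^{i\bar\theta}$ which exchanges the points $\gamma(s_0\pm d)$. On $[s_0-d,s_0+d]$, replace $\gamma(s)$ by $\rho(\gamma(2s_0-s))$. The new arc has tangent angle $2\bar\theta-\theta(2s_0-s)$ and curvature $\kappa(2s_0-s)$. It therefore has the same endpoints, end angles, length and energy as the old one. The signed area between arc and chord is also unchanged, since the reflection and the reversal each change its sign.

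Doing the same on all $k$ disjoint translates of the interval by multiples of $\ell/k$ produces another minimizer. Its curvature is analytic and equals $\kappa$ on an open set, hence everywhere. So $\kappa$ is even about $s_0$, contradicting $\kappa'(s_0)<0$. This proves the claim.

A Taylor expansion gives
\begin{equation*}
G(d)=\int_{-d}^d\sin\bigl(\theta(s_0+s)-\bar\theta\bigr)ds=-\tfrac23\kappa'(s_0)d^3+O(d^4).
\end{equation*}
Thus $G>0$ on $(0,rT/2)$, where $T=\ell/(rk)$ is the period. On the other hand, Lemma~\ref{lem:basic}\,(1) yields for every integer $j\ge1$
\begin{equation*}
G(jT/2)=-\frac4\lambda\,\kappa'(s_0-jT/2)\sin(j\pi\omega).
\end{equation*}
Since $\kappa'(s_0-jT/2)$ has the sign $(-1)^{j+1}$, this has the sign of $\sin(j\pi(1-\omega))$. Hence $\sin(j\pi(1-\omega))$ is positive for $1\le j<r$ and nonnegative for $j=r$. As $0<1-\omega<1$, this forces $r(1-\omega)\le1$, that is, $rk\le n+k$.
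\end{proof}

\begin{corollary}\label{cor:shape}
For $m>n\ge1$, the function $E_{n,m}$ is defined and smooth on $(\ell_n,\infty)$. If $2m^2>3n^2$, its only critical point is $\ell=\cL(\gamma_{n,m})$. There, $\gamma_{n,m}^\ell=\gamma_{n,m}$ and the second derivative is negative. In particular, $E_{n,m}$ is strictly increasing before this point and strictly decreasing after it.
\end{corollary}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:minimizer} with $k=m$. By Lemma~\ref{lem:local},
\begin{equation*}
\frac{d}{dy}(y\sqrt p)=\frac{\lambda p+y}{\lambda\sqrt p}=\frac{\mu}{\abs{\lambda}\sqrt p}.
\end{equation*}
In view of \eqref{eq:rescaled}, $dE_{n,m}/d\ell$ is a smooth positive multiple of $\mu$. The normalized curvature of $\gamma_{n,m}$ lies in $\Sigma_{n/m}$, and by Lemma~\ref{lem:classification} it is the only point with $\mu=0$. At this point $d\mu/dy<0$.
\end{proof}

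\begin{proof}[Proof of Theorem~\ref{thm:profile}]
By Proposition~\ref{prop:minimizer} with $n=k=1$, we have $E=E_{1,2}$ on $(2\pi,\infty)$, and every minimizer there has two periods. Moreover, $E_{1,2}(\ell)\to2\pi=E(2\pi)$ as $\ell\searrow2\pi$. Now apply Corollary~\ref{cor:shape}.
\end{proof}

\begin{corollary}\label{cor:barrier}
Let $\Gamma$ be the threshold curve for $(n,k)$, and let $\gamma\in\cX_n$ be $k$-symmetric with $\cE(\gamma)\le\cE(\Gamma)$.
\begin{enumerate}
\item If $\cL(\gamma)=\cL(\Gamma)$, then $\gamma$ is congruent to $\Gamma$.
\item If $\gamma$ is an area-constrained elastica, then it is a circle or congruent to $\Gamma$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Proposition~\ref{prop:minimizer} if $\Gamma=\gamma_{n,m}$, and from the Cauchy--Schwarz inequality if $\Gamma$ is a circle. For (2), any other $k$-symmetric elastica is some $\gamma_{n,m'}$, where $m'>m$ is a multiple of $k$. Its energy is $\max E_{n,m'}$, which exceeds the energy of the circle by Corollary~\ref{cor:shape}. If $\Gamma$ is not a circle, then $\max E_{n,m'}\ge E_{n,m'}(\cL(\Gamma))>\cE(\Gamma)$ by (1).
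\end{proof}

\section{Convergence}\label{sec:convergence}
We use three facts from \cite{HSW}.
\begin{enumerate}[label=(F\arabic*)]
\item For smooth immersed $\gamma_0$, problem \eqref{eq:flow} has a unique global smooth solution \cite[Theorem~1.1 and Section~2]{HSW}.
\item For every $j\ge0$ there is $c_j$ with $\norm{\partial_s^j\kappa}_{L^\infty}\le c_j$ for all $t\ge0$ \cite[Lemma~3.13]{HSW}. By its proof, $c_j$ depends only on upper bounds for the $L^2(ds)$-norms of $\kappa,\dots,\partial_s^{j+1}\kappa$ at $t=0$.
\item For every area-constrained elastica $\bar\gamma$ there are $c>0$ and $\vartheta\in(0,\frac12]$ such that $\abs{\cE(\gamma)-\cE(\bar\gamma)}^{1-\vartheta}\le c\norm{V}_{L^2(ds)}$ for all curves $\gamma$ of the same area in a $W^{4,2}$-neighbourhood of $\bar\gamma$. This is \cite[Theorem~4.23]{HSW}, which is based on \cite{Rupp}.
\end{enumerate}
By uniqueness, the flow preserves $k$-symmetry. As usual for quasilinear parabolic equations, solutions depend smoothly on their initial data on compact time intervals. Finally, $\cL\ge4\pi^2/\cE(\gamma_0)$ along the flow, and \eqref{eq:identity} implies
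\begin{equation}\label{eq:length}
\abs{\cL(\gamma(t_1))-\cL(\gamma(t_0))}\le\cE(\gamma_0)\abs{t_1-t_0}^{1/2}.
\end{equation}

\subsection{The threshold}
The first half of the next lemma is essentially the argument of \cite[Section~4]{HSW}.

\begin{lemma}\label{lem:alternative}
For $\gamma_0\in\cX_n$, the flow either diverges or converges to an area-constrained elastica. If the limit is a circle, the convergence is exponential in every $C^j$-norm.
\end{lemma}

\begin{proof}
Suppose that $\cL(\gamma(t_i))$ is bounded for a sequence $t_i\to\infty$. By \eqref{eq:identity} and \eqref{eq:length}, after moving each $t_i$ by at most $1$ we also have $\norm{V(t_i)}_{L^2}\to0$. By (F2), a subsequence of translates $\tilde\gamma(t_i)-x_i$ converges smoothly to an area-constrained elastica $\bar\gamma$. Then $H(t)\coloneqq\cE(\gamma(t))-\cE(\bar\gamma)$ decreases to $0$. We may assume $H>0$, since otherwise the flow becomes stationary.

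The tangential velocity of $\tilde\gamma$ is bounded by $2\int\abs{\kappa V}ds$. Hence, as long as $\tilde\gamma(t)-x_i$ stays in the neighbourhood from (F3),
\begin{equation}\label{eq:LS}
\norm{\partial_t\tilde\gamma}_{L^2(dx)}\le c\norm{V}_{L^2(ds)}\le-c\,\partial_t(H^\vartheta).
\end{equation}
During this time, starting from $t_i$, the $L^2$-distance between $\tilde\gamma(t)-x_i$ and $\bar\gamma$ tends to zero uniformly as $i\to\infty$. By (F2) and interpolation, so does the $W^{4,2}$-distance. For large $i$ the neighbourhood is therefore never left. By \eqref{eq:LS}, $\tilde\gamma(t)$ converges in $L^2$, hence smoothly, and the limit is a translate of $\bar\gamma$.

Now let $\bar\gamma$ be the $n$-fold circle, and put $v=\kappa-\av{\kappa}$. On functions of mean zero, the operator $2\partial_s^2+3\av{\kappa}^2$ has the eigenvalues $(2\pi/\cL)^2(3n^2-2j^2)$, $j\ge1$, none of which vanishes. Since
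\begin{equation*}
\norm{V-2v''-3\av{\kappa}^2v}_{L^2}\le c\norm{v}_{L^\infty}\norm{v}_{L^2},
\end{equation*}
we get $\norm{v}_{L^2}\le c\norm{V}_{L^2}$ for large $t$. Expanding $\gamma=\sum_ja_je^{2\pi ijs/\cL}$, we find
\begin{equation*}
\abs{\cL^2-4\pi n\cA}=4\pi^2\Bigl|\sum_jj(j-n)\abs{a_j}^2\Bigr|\le4\pi^2\sum_jj^2(j-n)^2\abs{a_j}^2=\frac{\cL^3}{4\pi^2}\norm{v}_{L^2}^2.
\end{equation*}
As $4\pi n\cA=\ell_n^2$, it follows that
\begin{equation*}
H=\norm{v}_{L^2}^2+4\pi^2n^2(\cL^{-1}-\ell_n^{-1})\le c\norm{V}_{L^2}^2=-c\,\partial_tH.
\end{equation*}
So $H$ decays exponentially, and \eqref{eq:LS} and interpolation finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}\,\textup{(1)--(3)}]
Part (2) is Corollary~\ref{cor:barrier}\,(1), and stationary $\gamma_0$ are covered by Corollary~\ref{cor:barrier}\,(2). In all other cases, $\cE(\gamma(t))<\cE(\Gamma)$ for $t>0$, and $\cL(\gamma(t))-\cL(\Gamma)$ never vanishes. If the flow converges, its limit is a $k$-symmetric elastica with energy below $\cE(\Gamma)$. Then the limit is a circle and $\Gamma$ is not, so the limit has length $\ell_n<\cL(\Gamma)$. Thus convergence is impossible if $\cL(\gamma_0)>\cL(\Gamma)$. Divergence is impossible if $\cL(\gamma_0)<\cL(\Gamma)$. We conclude by Lemma~\ref{lem:alternative}.
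\end{proof}

\subsection{Optimality}
Let $\gamma^\delta$ be a smooth family of solutions of \eqref{eq:flow}, and let $w=\nu\cdot\partial_\delta\gamma^\delta|_{\delta=0}$. A normal variation $w\nu$ changes $\kappa$ by $w''+\kappa^2w$ and $\partial_s$ by $\kappa w\partial_s$, and the tangential terms cancel. This leads to
\begin{equation}\label{eq:linear}
\begin{split}
\partial_tw&=-\cJ w+\int fw\,ds,\\
\cJ w&\coloneqq2w''''+5(\kappa^2w')'+(6\kappa'^2+8\kappa\kappa''+3\kappa^4)w,
\end{split}
\end{equation}
where $f\nu$ is the gradient of $\av{\kappa^3}$. Since the flow preserves the area, \eqref{eq:linear} preserves $\int w\,ds$. Every smooth $w(0)$ of mean zero comes from a family in $\cX_n$, obtained by rescaling $\gamma_0+\delta w(0)\nu$ to area $\pi$.

Write $\Pi w=w-\av{w}$. At an area-constrained elastica, the linearization of $V$ is $\Pi\cJ$, because $V$ always has mean zero. For $w$ of mean zero, \eqref{eq:linear} then becomes $\partial_tw=-\cJ_0w$, where $\cJ_0\coloneqq\Pi\cJ\Pi$ is self-adjoint and bounded below, with compact resolvent. The second variation of $\cE$ along an area preserving family with normal velocity $w$ is $Q(w)\coloneqq\int w\cJ_0w\,ds$.

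\begin{lemma}\label{lem:eigen}
Suppose that the threshold curve $\Gamma$ for $(n,k)$ is not a circle. On $\cL(\Gamma)/k$-periodic functions, $\cJ_0$ has exactly one negative eigenvalue, and it is simple. Its eigenfunction $\eta$ can be chosen with $\int\kappa\eta\,ds<0$, and is not a multiple of $\Pi\kappa$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:shape}, the family $\gamma_{n,m}^\ell$ provides a direction with $Q<0$. By Proposition~\ref{prop:minimizer}, $Q(w)\ge0$ for all $\cL(\Gamma)/k$-periodic $w$ with $\int w\,ds=\int\kappa w\,ds=0$. This proves all but the last assertion. By \eqref{eq:EL} and \eqref{eq:first} with $\mu=0$, the function $\cJ1$ is a polynomial in $\kappa$ of degree at most four, whereas $\cJ\kappa=10\kappa\kappa'^2+10\kappa^2\kappa''+3\kappa^5$ is a polynomial in $\kappa$ with leading term $-\frac92\kappa^5$. Hence $\Pi\kappa$ is not an eigenfunction.
\end{proof}

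\begin{proof}[End of the proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lem:eigen}, there is a smooth $\cL(\Gamma)/k$-periodic function $w_0$ of mean zero with $\int\eta w_0\,ds>0$ and $\int\kappa w_0\,ds>0$. Let $\gamma^\delta$ be the corresponding family of $k$-symmetric solutions, with $\gamma^0\equiv\Gamma$. For large $t$, the function $w(t)=e^{-t\cJ_0}w_0$ is dominated by an exponentially growing positive multiple of $\eta$. So there is $t_1$ with $Q(w(t_1))<0$ and $\int\kappa w(t_1)\,ds<0$. For fixed $t$,
\begin{align*}
\cL(\gamma^\delta(t))&=\cL(\Gamma)-\delta\int\kappa w(t)\,ds+o(\delta),\\
\cE(\gamma^\delta(t))&=\cE(\Gamma)+\tfrac12\delta^2Q(w(t))+o(\delta^2).
\end{align*}
For small $\delta>0$, the curve $\gamma^\delta(0)$ is shorter than $\Gamma$, but case (3) applies to $\gamma^\delta(t_1)$. For small $\delta<0$, the curve $\gamma^\delta(0)$ is longer than $\Gamma$, but case (1) applies to $\gamma^\delta(t_1)$.
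\end{proof}

\subsection{Embeddedness}
\textsc{Miura--M\"uller--Rupp} \cite[Theorem~1.4]{MMR} proved that an immersed closed curve with winding number $1$ and a self-intersection satisfies $\cL\cE\ge C_{2T}\approx146.628$. In Lemma~\ref{lem:numerical} we show that $\cL(\gamma_2)\cE(\gamma_2)<140$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apart from simplicity, this is Theorem~\ref{thm:general} with $n=k=1$. In case (1), we have seen that $\cL(\gamma(t))<\cL(\gamma_2)$ for all $t\ge0$. Hence $\cL(\gamma(t))\cE(\gamma(t))<140$, and $\gamma(t)$ is simple. For the same reason, $\gamma_2$ and all curves near it are simple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:drop}]
For $\ell$ slightly larger than $\cL(\gamma_2)$, the curve $\gamma_{1,2}^\ell$ is simple, has energy below $\cE(\gamma_2)$, and its flow diverges. So it violates \eqref{eq:HSW}, which gives $\Ed<\cE(\gamma_2)$. Let $\gamma_0$ be simple with $\cE(\gamma_0)\le\Ed$. Either it is stationary, or $\gamma(t)$ is simple and satisfies \eqref{eq:HSW} for small $t>0$. In both cases the length stays bounded, so $\gamma_0$ falls under case (1) of Theorem~\ref{thm:main}.

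The optimal drop is symmetric about the tangent line at its cusp \cite[proof of Theorem~3.5]{BH}. Being simple, it meets this axis in exactly one further point, where it crosses orthogonally. Place two copies of $\gamma^*_{\pi/2}$ on a common axis with their cusps facing each other, and join the cusps by a long segment traversed twice. Move the two halves of this closed curve away from the axis by a distance $\delta$, and reconnect their ends by two straight segments of length $2\delta$. The result is a simple $W^{2,2}$-curve with energy $\Ed$ and area $\pi+O(\delta)$. Smoothing and rescaling, we obtain simple curves $\gamma_0^j\in\cX_1$ with
\begin{equation*}
\cE(\gamma_0^j)\to\Ed,\qquad\cL(\gamma_0^j)\to\ell>\cL(\gamma_2)+1.
\end{equation*}
For large $j$ their flows diverge by Theorem~\ref{thm:main}.

There is $c_0>0$ such that $\int V^2ds\ge c_0$ for all curves in $\cX_1$ with $\abs{\cL-\ell}\le1$ and $\cE\le\cE(\gamma_2)$. Indeed, along a sequence of such curves with $V\to0$ in $L^2$, the curvature is bounded in $W^{1,2}$ as in \eqref{eq:H1}, and hence in $W^{2,2}$. A subsequence then converges to a stationary curve, contradicting Theorem~\ref{thm:main}\,(3). By \eqref{eq:length}, the flows of $\gamma_0^j$ satisfy $\abs{\cL-\ell}\le1$ on a time interval independent of $j$. For large $j$, their energy therefore drops below $\Ed$. From then on they are never simple, since otherwise they would have bounded length by \cite[Theorem~1.2]{HSW}.
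\end{proof}

\section{Initial data of arbitrary energy}\label{sec:generic}
The idea is to perturb a solution converging to $\gamma_{n,m}$ so that it passes this elastica and leaves along an $m$-symmetric solution, whose fate is known from Theorem~\ref{thm:general}. This is a version of the inclination lemma of \textsc{Palis} \cite{Palis}. The rigid motions prevent our equilibria from being hyperbolic, so we give a direct proof.

\subsection{Solutions near an unstable elastica}
Fix an area-constrained elastica $\Gamma\in\cX_n$ at which $\cJ_0$ has a negative eigenvalue. In this section, $\norm{\cdot}$ is the $L^2$-norm. Let $N$ be the finite-dimensional span of the eigenfunctions with negative eigenvalue, let $P$ be the orthogonal projection onto $N$, and define the cone
\begin{equation*}
K\coloneqq\{w\in L^2\mid\norm{w-Pw}\le\norm{Pw}\}.
\end{equation*}
We call $u$ a \emph{small solution} if the curves $\Gamma+u(t)\nu$ have area $\pi$, solve \eqref{eq:flow} up to reparametrization, and satisfy $\norm{u(t)}_{C^6}\le\varepsilon$. The number $\varepsilon$ is fixed by the following lemma.

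\begin{lemma}\label{lem:cone}
There are $\varepsilon,\alpha>0$ such that the difference $w$ of any two small solutions on an interval $[t_0,t_1]$ has the following properties.
\begin{enumerate}
\item If $w(t_0)\in K$, then $w(t_1)\in K$ and $\norm{w(t_0)}\le2e^{-2\alpha(t_1-t_0)}\norm{Pw(t_1)}$.
\item If $Pw(t_1)=0$, then $\norm{w(t_1)}\le e^{\alpha(t_1-t_0)}\norm{w(t_0)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Small solutions satisfy $\partial_tu=\mathcal{F}(u)\coloneqq-V_u/(\nu\cdot\nu_u)$, where $V_u$ and $\nu_u$ belong to $\Gamma+u\nu$. We have $D\mathcal{F}[0]=-\Pi\cJ$. For $\norm{u}_{C^6}\le\varepsilon$, the difference $D\mathcal{F}[u]-D\mathcal{F}[0]$ consists of a fourth order differential operator with coefficients of size $O(\varepsilon)$ in $C^2$, and of an operator of finite rank and size $O(\varepsilon)$ from $W^{2,2}$ to $L^2$. Moreover,
\begin{equation}\label{eq:area}
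\cA(\Gamma+u\nu)=\pi-\int u\,ds+\frac12\int\kappa u^2ds
\end{equation}
implies $\abs{\av{w}}\le c\varepsilon\norm{w}$. Consequently,
\begin{equation*}
\norm{\partial_tw+\cJ_0w}_{W^{-2,2}}\le c\varepsilon\norm{w}_{W^{2,2}}.
\end{equation*}

Let $-4\alpha$ be the negative eigenvalue closest to zero. Put $a=\norm{Pw}^2$, $b=\norm{w-Pw}^2$ and $d=Q(w-Pw)\ge0$. G{\aa}rding's inequality gives $\norm{w}_{W^{2,2}}^2\le c(a+b+d)$, and hence
\begin{equation*}
\partial_ta\ge8\alpha a-c\varepsilon(a+b+d),\qquad\partial_tb\le-2d+c\varepsilon(a+b+d).
\end{equation*}
For small $\varepsilon$ we obtain
\begin{equation*}
\partial_t(ja-b)\ge4\alpha(ja-b)\quad\text{for }j=1,2,\qquad\partial_tb\le\alpha(a+b).
\end{equation*}
The case $j=1$ shows that $K$ is preserved. If $w(t_0)\in K$, the case $j=2$ gives
\begin{equation*}
2a(t_1)\ge e^{4\alpha(t_1-t_0)}a(t_0)\ge\tfrac12e^{4\alpha(t_1-t_0)}\norm{w(t_0)}^2,
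\end{equation*}
which proves (1). In (2) we may assume $w(t_1)\ne0$. Then $w(t)\notin K$ on $[t_0,t_1]$, so $\partial_tb\le2\alpha b$, and the claim follows.
\end{proof}

Suppose that small solutions arise from a family of initial curves with uniformly bounded lengths and curvature derivatives. By (F2), they are uniformly bounded in every $C^j$. Interpolation then gives, for these solutions and for their differences,
\begin{equation}\label{eq:interpolation}
\norm{w(t)}_{C^j}\le c_j\norm{w(t)}^{1/2},
\end{equation}
with constants depending on the family but not on $t$.

\begin{lemma}\label{lem:ancient}
There is a small solution $\zeta$ on $(-\infty,0]$ with $\norm{\zeta(t)}\le ce^{2\alpha t}$ and $\cE(\Gamma+\zeta(t)\nu)<\cE(\Gamma)$ for all $t$. If $\Gamma$ is not a circle, then $\zeta$ can be chosen such that $\Gamma+\zeta(t)\nu\in\cB_n$ for all $t$.
\end{lemma}

\begin{proof}
Let $\eta$ be an eigenfunction with negative eigenvalue. For small $\delta>0$, let $u^\delta$ start from $-\delta\eta+c_\delta$, where the constant $c_\delta=O(\delta^2)$ is chosen by \eqref{eq:area} to make the area equal to $\pi$. The initial value lies in $K$ and has energy below $\cE(\Gamma)$. By \eqref{eq:interpolation}, there is $\rho>0$ such that $u^\delta$ remains small as long as $\norm{u^\delta}\le\rho$.

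Apply Lemma~\ref{lem:cone}\,(1) to $u^\delta$ and the zero solution. It shows that $\norm{u^\delta}$ reaches $\rho$ at a first time $t_\delta$, and that $\norm{u^\delta(t_\delta+t)}\le2\rho e^{2\alpha t}$ for $-t_\delta\le t\le0$. By continuous dependence, $t_\delta\to\infty$ as $\delta\to0$. A subsequence of $u^\delta(t_\delta+\cdot)$ converges smoothly on compact time intervals to a small solution $\zeta$ with $\norm{\zeta(0)}=\rho$, with the claimed decay, and with energy at most $\cE(\Gamma)$. If the energy equalled $\cE(\Gamma)$ at some time, then $\zeta$ would be stationary, hence zero, up to that time. By uniqueness this contradicts $\zeta(0)\ne0$.

If $\Gamma$ is congruent to $\gamma_{n,m}$, it is a threshold curve for $(n,m)$, and we take $\eta$ from Lemma~\ref{lem:eigen}. The curves $\Gamma+u^\delta(t)\nu$ are then $m$-symmetric. They are shorter than $\Gamma$ at $t=0$, and by Corollary~\ref{cor:barrier} at all later times. So $\Gamma+\zeta(t)\nu$ is $m$-symmetric and not longer than $\Gamma$. By Theorem~\ref{thm:general}, it belongs to $\cB_n$.
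\end{proof}

\subsection{Perturbation of convergent solutions}

\begin{lemma}\label{lem:dense}
Along any solution of \eqref{eq:flow} and for any $t_0>0$, the values $w(t_0)$ of the smooth solutions of \eqref{eq:linear} with mean zero are $L^2$-dense among the functions of mean zero.
\end{lemma}

\begin{proof}
Since \eqref{eq:linear} preserves $\int w\,ds$, it is enough to show that the map $w(0)\mapsto w(t_0)$, on all smooth functions, has dense range. In the constant speed parametrization, \eqref{eq:linear} takes the form
\begin{equation*}
\partial_tw+\beta(t)\partial_x^4w=B(t)w,
\end{equation*}
where $\beta>0$ and $B$ is the sum of a second order differential operator and an integral operator, both with smooth coefficients. The adjoint equation has the same form after reversing time. By duality, it suffices to show that a nonzero solution $z$ of such an equation cannot vanish at a later time.

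This follows by the logarithmic convexity argument of \textsc{Agmon--Nirenberg} \cite{AN}. The solution is smooth for positive times. While $z\ne0$, the quotient $\Lambda=\norm{\partial_x^2z}^2/\norm{z}^2$ satisfies, with $Z=\partial_x^4z-\Lambda z$,
\begin{equation*}
\tfrac12\norm{z}^2\partial_t\Lambda=-\beta\norm{Z}^2+\int Z\,Bz\,dx\le\frac{\norm{Bz}^2}{4\beta}\le c(1+\Lambda)\norm{z}^2.
\end{equation*}
Hence $\Lambda$ stays bounded, and $\partial_t\log\norm{z}\ge-c(1+\Lambda)$ keeps $z$ away from zero.
\end{proof}

\begin{proposition}\label{prop:passing}
Suppose that the flow of $\gamma_0\in\cX_n$ converges to $\Gamma$, and let $\zeta$ be as in Lemma~\ref{lem:ancient}. Then there are $t_*\le0$, curves $\gamma_0^j\to\gamma_0$ in $\cX_n$ and times $t_j$ such that, up to reparametrization, $\gamma^j(t_j)\to\Gamma+\zeta(t_*)\nu$ smoothly.
\end{proposition}

\begin{proof}
For $t\ge t_0$ with $t_0$ large, the flow of $\gamma_0$ is given by a small solution $u^0$ with $\norm{u^0}_{C^6}\le\varepsilon/4$, and $u^0(t)\to0$ as $t\to\infty$. A normal variation $w$ of $\gamma(t_0)$ corresponds to the variation $w/(\nu\cdot\nu_{u^0})$ of the graph function. By Lemma~\ref{lem:dense} and \eqref{eq:area}, the variations of $u^0(t_0)$ induced by variations of $\gamma_0$ in $\cX_n$ are dense in the hyperplane
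\begin{equation*}
\Bigl\{v\in L^2\Bigm|\int\bigl(1-\kappa u^0(t_0)\bigr)v\,ds=0\Bigr\}.
\end{equation*}
The elements of $N$ have mean zero. So for large $t_0$, these variations approximate a basis of $N$ as well as we wish. We can thus fix $t_0$ and a smooth family $\gamma_0^z\in\cX_n$ with $\gamma_0^0=\gamma_0$, indexed by a closed ball $U\subset N$ around $0$, whose graph functions satisfy
\begin{equation*}
\norm{u^z(t_0)-u^{\tilde z}(t_0)-(z-\tilde z)}\le\tfrac14\norm{z-\tilde z}\qquad\text{for }z,\tilde z\in U.
\end{equation*}
In particular, $u^z(t_0)-u^{\tilde z}(t_0)$ lies in $K$ and has norm at least $\frac34\norm{z-\tilde z}$.

For $S>t_0$, let $\Omega_S$ be the set of interior points $z$ of $U$ for which $u^z$ exists on $[t_0,S]$ with $\norm{u^z}_{C^6}<\varepsilon$. It is open and contains $0$. Define the continuous map
\begin{equation*}
\Phi_S:\Omega_S\to N,\qquad\Phi_S(z)=P\bigl(u^z(S)-u^0(S)\bigr).
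\end{equation*}
By Lemma~\ref{lem:cone}\,(1), $\Phi_S$ is injective, so its image is open by invariance of domain. The same lemma gives
\begin{equation}\label{eq:backward}
\norm{u^z(t)-u^0(t)}\le2e^{-2\alpha(S-t)}\norm{\Phi_S(z)}\qquad\text{for }t_0\le t\le S.
\end{equation}
By \eqref{eq:backward} and \eqref{eq:interpolation}, there is $\rho>0$, independent of $S$, such that $\norm{\Phi_S(z)}\le\rho$ implies $z\in\frac12U$ and $\norm{u^z}_{C^6}\le\varepsilon/2$ on $[t_0,S]$. Therefore the set $\{z\in\Omega_S\mid\norm{\Phi_S(z)}\le\rho\}$ is compact. So the image of $\Phi_S$ meets the closed ball of radius $\rho$ in a nonempty, relatively open and closed set. It thus contains this ball.

Choose $t_*\le0$ with $\norm{\zeta(t_*)}\le\rho/2$. For all large $S$, we find $z_S\in\Omega_S$ with $\norm{\Phi_S(z_S)}\le\rho$ and $Pu^{z_S}(S)=P\zeta(t_*)$. By \eqref{eq:backward} at $t=t_0$, we have $z_S\to0$ as $S\to\infty$. For fixed $R>0$, apply Lemma~\ref{lem:cone}\,(2) on $[S-R,S]$ to $u^{z_S}$ and $\zeta(\cdot-S+t_*)$. Together with \eqref{eq:backward} and the decay of $\zeta$, this gives
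\begin{equation*}
\norm{u^{z_S}(S)-\zeta(t_*)}\le e^{\alpha R}\bigl(\norm{u^0(S-R)}+2\rho e^{-2\alpha R}+ce^{-2\alpha R}\bigr).
\end{equation*}
Letting first $S\to\infty$ and then $R\to\infty$, we see that $u^{z_S}(S)\to\zeta(t_*)$ in $L^2$. By the uniform bounds on all derivatives, the convergence is smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
By Lemma~\ref{lem:alternative}, the flow diverges outside $\cC_n$. For $n\le0$, the set $\cC_n$ is empty by Lemma~\ref{lem:classification}. For $n\ge1$, Lemma~\ref{lem:eigen} with $k=m$ shows that $\cJ_0$ has a negative eigenvalue at every $\gamma_{n,m}$.

Let $1\le n\le4$. By Theorem~\ref{thm:general} with $k=1$, a curve belongs to $\cB_n$ if and only if its flow enters the open set
\begin{equation*}
\{\gamma\in\cX_n\mid\cE(\gamma)<\cE(\gamma_{n,n+1}),\ \cL(\gamma)<\cL(\gamma_{n,n+1})\},
\end{equation*}
which contains the circles. Hence $\cB_n$ is open. If $\gamma_0\in\cC_n\setminus\cB_n$, we apply Proposition~\ref{prop:passing} to its limit $\Gamma$, with $\zeta$ chosen such that $\Gamma+\zeta(t_*)\nu\in\cB_n$. Then $\gamma^j(t_j)\in\cB_n$, and so $\gamma_0^j\in\cB_n$, for large $j$. Thus $\gamma_0\in\overline{\cB_n}$.

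Let $n\ge5$. At the $n$-fold circle, $\cJ_0$ acts on the Fourier mode $j\ge1$ as multiplication by $n^{-2}(2j^2-3n^2)(j^2-n^2)$. This is negative for $j=n+1$. So Proposition~\ref{prop:passing} applies to every area-constrained elastica $\Gamma\in\cX_n$. It shows that the initial curves whose limit is congruent to $\Gamma$ lie on the boundary of the open set
\begin{equation*}
\{\gamma_0\in\cX_n\mid\cE(\gamma(t))<\cE(\Gamma)\text{ for some }t\ge0\}.
\end{equation*}
They therefore form a nowhere dense set. By Lemma~\ref{lem:classification}, only finitely many congruence classes of elasticae lie below any given energy. Hence $\cC_n$ is a locally finite union of nowhere dense sets, and so is nowhere dense.
\end{proof}

\appendix
\section{A bound for the two-lobed elastica}\label{sec:appendix}

\begin{lemma}\label{lem:numerical}
We have $\cL(\gamma_2)\cE(\gamma_2)<140$.
\end{lemma}

\begin{proof}
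In the notation of \eqref{eq:moments}, $\gamma_2$ corresponds to the value $\sigma_2$ with $M_1(\sigma_2)=\frac14$. Hence $\cL(\gamma_2)\cE(\gamma_2)=64\pi^2\bigl(\frac1{16}+W(\sigma_2)\bigr)$, where
\begin{equation*}
W\coloneqq M_0M_2-M_1^2=\frac1{8\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\frac{(\cos\varphi-\cos\psi)^2}{\sqrt{q(\cos\varphi)\,q(\cos\psi)}}\,d\varphi\,d\psi.
\end{equation*}
Since $\partial_\sigma q=4\xi+12\sigma$, the function $W$ is decreasing for $\sigma\ge\frac13$.

We evaluate the $M_j$ at $\sigma=\frac35$, where $q=\xi^2+2.4\xi+3.16\ge1.76$ on $[-1,1]$. The four-point Gauss--Chebyshev rule approximates $\frac1{2\pi}\int_0^{2\pi}F(\cos\varphi)d\varphi$ by the mean of $F$ over the nodes $\cos\frac{(2i-1)\pi}8$, $i=1,\dots,4$, with error at most $\max\abs{F^{(8)}}/(128\cdot8!)$. The generating function of the Legendre polynomials gives $\abs{\partial_\xi^l(q^{-1/2})}\le l!\,q^{-(l+1)/2}$. Using $\abs{\sigma+\xi}\le1.6$ and the Leibniz rule, the errors for $M_0$, $M_1$, $M_2$ are less than $0.0007$, $0.0018$, $0.0053$, respectively.

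To five decimals, the values of $q^{-1/2}$ at the nodes are $0.40061$, $0.48651$, $0.64712$, $0.74614$, and the three quadrature sums are $0.57009$, $0.24689$, $0.37724$. Therefore
\begin{equation*}
M_0(\tfrac35)<0.571,\qquad0.245<M_1(\tfrac35)<0.249,\qquad M_2(\tfrac35)<0.383.
\end{equation*}
As $M_1$ is increasing, $\sigma_2>\frac35$. Thus $W(\sigma_2)\le W(\frac35)<0.159$, and $64\pi^2(0.0625+0.159)<140$.
\end{proof}

\end{document}
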